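# THE LARGEST MEAN TRANSMISSION OF A ONE-DIMENSIONAL IRREGULAR LAYERED STRUCTURE

Claude

*Autonomous unpublished manuscript*

The difference equations for an electron in a layered structure can be solved explicitly only for special arrangements of the barriers. It is shown that after averaging they yield one real linear difference inequality, valid for every arrangement. Its solution bounds the mean transmission from both sides. In particular, $N$ barriers with reflection amplitudes of modulus at least $r$ transmit on average at most $1-r$, up to a term exponentially small in $N$, however they are spaced. The ideal lattice attains this limit. The bound is extended to true energy averages, which determines the largest current through a long chain of identical, widely separated barriers.

## 1. Introduction

Current through a layered structure is determined by its transmission probability averaged over an energy window. Irregular spacing lowers this average when it is random, but a designed spacing can create new resonances and anti-reflection effects. It is therefore natural to ask how large the average can be made.

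Consider the equation

$$-\psi''+u(x)\psi=k^2\psi,\qquad u=\sum_{n=1}^N u_n, \tag{1}$$

where the $u_n\ge0$ are bounded barriers of any shape, supported in successive intervals separated by gaps $\Delta_n>0$. The reflection and transmission amplitudes of barrier $n$ have moduli

$$|r_n|=\tanh\theta_n,\qquad |t_n|=1/\cosh\theta_n .$$

Let $\mathcal T$ be the transmission probability of the whole structure. For a mean $\langle\cdot\rangle$, specified in Section 2, define the mean transmission and the resistance by

$$\tau=\langle\mathcal T\rangle,\qquad \Omega=1/\tau-1 . \tag{2}$$

Khachatrian [1] reduced the wave function for rectangular barriers to two linear difference equations. He used their explicit solution for the ideal lattice and treated several non-ordered chains numerically. The closest other results are the following.

- Boonserm and Visser [2] found the extreme values of $\mathcal T$ over all spacings. In particular $\mathcal T\ge\cosh^{-2}\sum\theta_n$. Their upper bound is trivial unless one $\theta_n$ exceeds the sum of the others.
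- The mean of $\ln\mathcal T$ is $\sum\ln|t_n|^2$ [3, 4]. Kats [5] recently used a related sum rule to limit the performance of broadband mirrors.
- For independent random phases, $\tau$ was studied in [6–8]. It does not obey Ohm's law.
- For the ideal lattice, $\tau$ is known from the absorption problem for quantum walks [9, 10]. The current through a periodically repeated sample, optimized over the leads, was found in [11].

For identical barriers with $r=\tanh\theta$, two upper bounds follow easily. The first reflection alone gives $\tau\le1-r^2$. The first two facts above, with concavity, give $\tau\le1-(\ln\cosh\theta)/\theta+o(1)$ as $N\to\infty$. Neither is sharp. We prove that the exact limit is

$$\lim_{N\to\infty}\ \sup_{\text{spacings}}\tau=1-r .$$

To our knowledge, the ideal lattice has not previously been shown to be extremal among all arrangements. The proof rests on the difference inequality (4). The facts about Hardy spaces that we use are standard [12].

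## 2. Mean Transmission in the Field of an Irregular Structure

### The two means

**(A)** Fix $k$, choose any rates $\lambda_n>0$, replace $\Delta_n$ by $\Delta_n+\lambda_ns$, and take $\langle F\rangle=\lim_{L\to\infty}L^{-1}\int_0^LF\,ds$.

For $\lambda_n=\Delta_n$ this is the average over wave number with the barrier amplitudes held fixed. It is exactly the frequency average for a non-dispersive optical or acoustic stack. Rationally independent rates give independent random phases, and equal rates give a quantum walk with arbitrary site phases.

**(B)** Keep the structure fixed and average over the true wave number:

$$\langle F\rangle=\frac1\pi\int_{-\infty}^{\infty}\frac{\eta\,F(k)\,dk}{(k-k_0)^2+\eta^2}.$$

In both cases the square-integrable functions split orthogonally as $\mathcal H_-\oplus\mathbb C\oplus\mathcal H_+$, with $\mathcal H_-=\overline{\mathcal H_+}$. For (A), $\mathcal H_+$ is the closed span of $e^{i\omega s}$, $\omega>0$. For (B), it consists of the Hardy-class functions in the upper half-plane that vanish at $k_0+i\eta$. We need only one further property: multiplication by a bounded element of $\mathcal H_+$ maps $\mathbb C\oplus\mathcal H_+$ into $\mathcal H_+$.

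### Adding a barrier at each end

Let a unitary $2\times2$ matrix $S$ describe an inner part of the structure together with its two adjacent gaps. It maps the amplitudes sent inward by two enclosing barriers to the amplitudes returning to them. Let these barriers have strengths $\vartheta_1,\vartheta_2\ge0$, and put

$$\mathbf r=\operatorname{diag}(\tanh\vartheta_1,\tanh\vartheta_2),\qquad \mathbf t=(1-\mathbf r^2)^{1/2}.$$

Their phases can be absorbed into $S$ and into the external amplitudes. The inward amplitudes $A$, the returning amplitudes $B$ and the total scattering matrix $S'$ are then

$$A=(1-\mathbf rS)^{-1}\mathbf t=\mathbf t+\mathbf rB,\qquad B=SA,\qquad S'=-\mathbf r+\mathbf tB . \tag{3}$$

Column $j$ of each matrix refers to incidence from side $j$. Define $\tau,\Omega$ by (2) with $\mathcal T=|S_{21}|^2$, and $\tau',\Omega'$ with $\mathcal T=|S'_{21}|^2$. Since $|S'_{21}|=\det\mathbf t\,|S_{21}|/|\det(1-\mathbf rS)|$, we have $\tau'>0$ whenever $\tau>0$.

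**Lemma.** *Suppose the entries of $S$ lie in $\mathcal H_+$ and $\tau>0$. With $\mu=\max(\vartheta_1,\vartheta_2)$,*

$$e^{-2\mu}\,\Omega\ \le\ \Omega'-\sinh^2\vartheta_1-\sinh^2\vartheta_2\ \le\ e^{2\mu}\,\Omega . \tag{4}$$

*Proof.* For matrix functions put $(F,G)=\frac12\langle\operatorname{tr}FG^*\rangle$, and write $F=F_-+F_0+F_+$ for the entrywise splitting. If $F$ is Hermitian, then $F_-=(F_+)^*$ and $\|F\|^2=\|F_0\|^2+2\|F_+\|^2$. Multiplication by $S$ on either side preserves the scalar product. The Neumann series in (3) shows that $B=B_+$.

Let $\sigma=\operatorname{diag}(1,-1)$, and introduce

$$Z=A\sigma A^*,\qquad V=B\sigma B^*=SZS^*,\qquad M=B\sigma A^*=VS .$$

*Step 1: the mean values.* From $A=\mathbf t+\mathbf rB$ we get $Z=\mathbf t\sigma A^*+\mathbf rM$ and $M=B\sigma\mathbf t+V\mathbf r$. Separating components gives

$$Z_+=\mathbf rM_+,\qquad M_-=V_-\mathbf r,\qquad M_0=V_0\mathbf r,\qquad Z_0=\mathbf t^2\sigma+\mathbf rV_0\mathbf r . \tag{5}$$

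Flux conservation at the enclosing barriers reads

$$|A_{ij}|^2-|B_{ij}|^2=\delta_{ij}-|S'_{ij}|^2=\sigma_{ii}\sigma_{jj}|S'_{21}|^2 .$$

Hence the diagonal part of $Z_0-V_0$ is $2\tau'\sigma$. Let $C'$ be the off-diagonal part of $V_0$. The last equation of (5) now gives

$$V_0=\operatorname{diag}(v_1,-v_2)+C',\qquad Z_0=\operatorname{diag}(z_1,-z_2)+\mathbf rC'\mathbf r,$$

$$v_i=1-2\tau'\cosh^2\vartheta_i,\qquad z_i=1-2\tau'\sinh^2\vartheta_i . \tag{6}$$

Let $X$ be the middle expression in (4), and put $p=\frac14(z_1+z_2+v_1+v_2)$. By (6),

$$p=\tau'X,\qquad (Z,\sigma)=p+\tau',\qquad (V,\sigma)=p-\tau', \tag{7}$$

$$\|Z_0\|^2-\|V_0\|^2=4\tau'p-\|C'\|^2+\|\mathbf rC'\mathbf r\|^2 . \tag{8}$$

*Step 2: a norm identity.* Put $W=V_0+V_+$ and $h=(V_-S)_+$. The entries of $WS$ lie in $\mathcal H_+$, so $M=V_-S+WS$ implies

$$V_-S=M_-+M_0+h,\qquad M_+=h+WS . \tag{9}$$

Moreover,

$$(\mathbf rh,\mathbf rWS)=(\mathbf rV_-S,\mathbf rWS)=(\mathbf rV_-,\mathbf rW)=0 .$$

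Take norms in (9), use (5), and recall that $V$ is Hermitian. This gives

$$\|\mathbf tV_+\|^2=\|V_-\|^2-\|V_-\mathbf r\|^2=\|\mathbf rV_0\|^2+\|h\|^2,$$

$$\|Z_+\|^2=\|\mathbf rh\|^2+\|\mathbf rV_0\|^2+\|\mathbf rV_+\|^2 .$$

Since $\|Z\|=\|V\|$, it follows that

$$\|Z_0\|^2-\|V_0\|^2=2\|V_+\|^2-2\|Z_+\|^2=2\|\mathbf th\|^2 .$$

Comparison with (8) yields

$$4\tau'p=2\|\mathbf th\|^2+\|C'\|^2-\|\mathbf rC'\mathbf r\|^2 .$$

Now $\|\mathbf rh\|\le\sinh\mu\,\|\mathbf th\|$ and $\|\mathbf rC'\mathbf r\|\le\tanh\mu\,\|C'\|$. Therefore $p\ge0$ and

$$\|\mathbf rC'\mathbf r\|^2+2\|\mathbf rh\|^2\le4\tau'p\,\sinh^2\mu . \tag{10}$$

*Step 3: the inner part alone.* Put $J=1-\tau$ and $Y=\frac12(\sigma+S^*\sigma S)$. Then

$$SY=\tfrac12(S\sigma+\sigma S)=\operatorname{diag}(S_{11},-S_{22}),$$

so $\|Y\|^2=J$. Also $Y_0=J\sigma+C$ with $C$ off-diagonal. Thus

$$\|C\|^2+2\|Y_+\|^2=J(1-J). \tag{11}$$

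The entries of $YS^*=(SY)^*$ lie in $\mathcal H_-$. So do those of $(Y_-+Y_0)S^*$, and hence those of $Y_+S^*$. Consequently $(\mathbf rWS,Y_+)=(\mathbf rW,Y_+S^*)=0$. By (5) and (9),

$$(Z_+,Y_+)=(\mathbf rh,Y_+). \tag{12}$$

*Step 4: comparison.* We compute $(Z,Y)$ in two ways. By the definition of $Y$ and (7),

$$(Z,Y)=\tfrac12\big[(Z,\sigma)+(V,\sigma)\big]=p .$$

Splitting into components and using (12) gives instead

$$(Z,Y)=J(p+\tau')+(\mathbf rC'\mathbf r,C)+2\operatorname{Re}(\mathbf rh,Y_+).$$

The Cauchy–Schwarz inequality, with (10) and (11), shows that

$$|p(1-J)-J\tau'|\le2\sinh\mu\,\sqrt{\tau'p\,J(1-J)} .$$

Division by $\tau\tau'$ gives $|X-\Omega|\le2\sinh\mu\,\sqrt{X\Omega}$. If $\Omega=0$, then $X=0$. Otherwise $y=\sqrt{X/\Omega}$ satisfies $|y-1/y|\le2\sinh\mu$, so $e^{-\mu}\le y\le e^{\mu}$. This is (4). ∎

The quantity $X$ has a meaning in terms of the wave function. For incidence from the left, (3) and (6) show that the mean sum of the intensities of the two running waves is $2-\tau'\cosh2\vartheta_1$ in the first gap and $\tau'\cosh2\vartheta_2$ in the last. The drop between them is $2p$. Thus $X=p/\tau'$ is the resistance of the inner part measured inside the larger structure.

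The proof also covers $m$ channels with arbitrary lossless mixing in $S$, provided each enclosing barrier acts equally on all channels. One uses the trace divided by $2m$ and the transmission per channel. The matrices $C,C'$ are then the components orthogonal to the block-scalar matrices.

### Solution of the inequality

Pair barrier $j$ with barrier $N+1-j$, and define the depth of barrier $n$ by

$$D_n=\sum_{1\le j<\min(n,\,N+1-n)}\max(\theta_j,\theta_{N+1-j}).$$

**Theorem 1.** *For the mean (A), with any barriers, gaps and rates,*

$$\sum_{n=1}^Ne^{-2D_n}\sinh^2\theta_n\ \le\ \Omega\ \le\ \sum_{n=1}^Ne^{2D_n}\sinh^2\theta_n . \tag{13}$$

*Proof.* Build the structure from its center outward. The starting piece is one barrier, with $\Omega=\sinh^2\theta_{(N+1)/2}$, or an empty gap, with $\Omega=0$. Each gap contributes a factor $e^{ik(\Delta_n+\lambda_ns)}\in\mathcal H_+$, and by (3) the entries of $S'$ lie in $\mathbb C\oplus\mathcal H_+$. The Lemma therefore applies at every step, and iteration of (4) gives (13). ∎

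Without the exponential factors, (13) would be Ohm's law for the resistances $|r_n/t_n|^2=\sinh^2\theta_n$. These factors limit what interference can do in either direction. The steps to the two semi-infinite media of [1] can be included as two more scatterers, with flux-normalized amplitudes, when the energy lies above both.

## 3. Mean Transmission of the Ideal Lattice

Take identical barriers with $r=\tanh\theta$, equal gaps and equal rates. Let $\phi$ be the phase of the transmission amplitude through one period. It is uniformly distributed under (A). With $\cos\beta=\cosh\theta\cos\phi$, the explicit solution in [1] takes the form

$$a=\cos N\beta-i\cosh\theta\,\sin\phi\,\frac{\sin N\beta}{\sin\beta},\qquad b=\sinh\theta\,\frac{\sin N\beta}{\sin\beta}.$$

Here $1/a$ is the transmission amplitude through $N$ periods, and $F=b/a$ satisfies $|F|^2=1-\mathcal T$. The mean is known [9, 10], and we include a short derivation.

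The functions $a$ and $b$ are Laurent polynomials in $w=e^{i\phi}$, with real coefficients and opposite parity. The multiple-reflection series shows that $w^{-N}/a$ is analytic for $|w|\le1$, while $b$ has degree $N-1$. Hence $F=\sum_{j\ \mathrm{odd},\,j>0}F_jw^j$ is analytic in the closed disk, with real $F_j$.

The formulas for $a$ and $b$ give $|F|^2=r\operatorname{Im}F/\sin\phi$. For odd $j>0$ the mean of $\sin j\phi/\sin\phi$ is one. Therefore $\langle|F|^2\rangle=rF(1)$. At $w=1$ we have $\beta=i\theta$, and so

$$\tau_{\rm per}=1-r\tanh N\theta . \tag{14}$$

## 4. Bounds for Non-Ordered Structures

For $0<r<1$ put

$$\theta=\operatorname{artanh}r,\qquad q=e^{-2\theta}=\frac{1-r}{1+r},\qquad \Omega_*=\frac r{1-r}.$$

Then $2\Omega_*=e^{2\theta}-1$ and $(1-q)\Omega_*=2\sinh^2\theta$.

**Theorem 2.** *Suppose the $n\le N/2$ outermost barriers at each end satisfy $|r_j|\ge r$. For the mean (A), with any gaps, rates and remaining barriers,*

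$$\tau\le\frac{1-r}{1-rq^{\,n}} . \tag{15}$$

*In particular, for $N$ identical barriers with reflection modulus $r$,*

$$1-r\tanh N\theta\ \le\ \sup\tau\ \le\ \frac{1-r}{1-rq^{\lfloor N/2\rfloor}}, \tag{16}$$

*where the supremum is over all gaps and rates.*

*Proof.* Apply the Lemma with $\vartheta_1,\vartheta_2\ge\theta$, and set $y=\min(\Omega,\Omega_*)$. Then

$$\Omega'\ge\sinh^2\theta+\sinh^2\mu+e^{-2\mu}y .$$

The derivative of the right side with respect to $\mu$ is

$$e^{-2\mu}\Big[\tfrac12(e^{4\mu}-1)-2y\Big].$$

This is nonnegative for $\mu\ge\theta$, because $2y\le e^{2\theta}-1$. We may therefore replace $\mu$ by $\theta$, obtaining

$$\Omega'\ge(1-q)\Omega_*+q\min(\Omega,\Omega_*). \tag{17}$$

Each added pair thus reduces the deficit $\max(\Omega_*-\Omega,0)$ by at least the factor $q$. After $n$ pairs, $\Omega\ge(1-q^n)\Omega_*$, which is (15). The lower bound in (16) is (14). ∎

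Both ends of (16) tend to $1-r$ exponentially. For example, with eight half-transparent barriers, (14) gives $0.2929$, and (15) shows that no spacing gives more than $0.2931$.

The factor $e^{-2\mu}$ in (4) is best possible. For equal barriers, a larger factor would force the limiting resistance of the ideal lattice above $\Omega_*$, contrary to (14).

### The true energy average

We now allow the barrier amplitudes to depend on $k$. Let $r_j(k)$ be the reflection amplitude of an outer barrier for a wave arriving from the interior, with its phase referred to the inner face.

**Theorem 3.** *Suppose the $n\le N/2$ outermost barriers at each end satisfy $|r_j(k_0)|\ge r$, where $k_0>0$. Suppose also that the gap on the inner side of each is at least $\Delta$. For the mean (B),*

$$\tau\le1-r+rq^n+\frac{\epsilon}{1-q},\qquad \epsilon=4\max_j\frac{\langle|r_j-r_j(k_0)|\rangle+4e^{-\eta\Delta}}{1-|r_j(k_0)|}, \tag{18}$$

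*where the maximum is over these $2n$ barriers.*

*Proof.* Let $K(k)$ be the scattering matrix of an inner part, referred to its faces. An empty central gap is represented by its midpoint.

First we check that $K$ is analytic and contractive in the upper half-plane. For a solution of (1), put $a_\pm=\frac12(\psi\pm\psi'/ik)$. When $\operatorname{Im}k>0$,

$$\frac{d}{dx}\big(|a_+|^2-|a_-|^2\big)=-\frac{\operatorname{Im}k}{|k|^2}\big(|\psi'|^2+u|\psi|^2+|k|^2|\psi|^2\big)\le0 .$$

The outgoing intensity is thus at most the incoming intensity. In particular, the incoming amplitudes determine the solution uniquely, and the claim follows.

Now add barriers $j_1,j_2$ at distances $\ell_1,\ell_2\ge\Delta/2$, and put $\alpha_i=r_{j_i}(k)e^{2ik\ell_i}$. For real $k\ne0$ the new transmission probability is

$$\mathcal F(\alpha_1,\alpha_2)=\frac{(1-|\alpha_1|^2)(1-|\alpha_2|^2)|K_{21}|^2}{|\det(1-\operatorname{diag}(\alpha_1,\alpha_2)K)|^2}.$$

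As a function of either argument, it has the form

$$\frac{(1-|\alpha|^2)(1-|f|^2)}{|1-\alpha f|^2}=1-d(\alpha,\bar f)^2 .$$

Here $f$ is the reflection amplitude of the rest of the system, and $d(\alpha,\gamma)=|\alpha-\gamma|/|1-\alpha\bar\gamma|$ is the pseudo-hyperbolic metric on the disk. By the triangle inequality, replacing $\alpha$ by $\tilde\alpha$ changes $\mathcal F$ by at most $2|\alpha-\tilde\alpha|/(1-|\tilde\alpha|)$.

Choose $\tilde\alpha_i=r_{j_i}(k_0)\varphi_i(k)$, where

$$\varphi_i(k)=\frac{e^{2ik\ell_i}-c_i}{1-\bar c_ie^{2ik\ell_i}},\qquad c_i=e^{2i(k_0+i\eta)\ell_i}.$$

The function $\varphi_i$ lies in $\mathcal H_+$ and has modulus one on the real axis. There $|\varphi_i-e^{2ik\ell_i}|\le4|c_i|\le4e^{-\eta\Delta}$. The two replacements therefore change $\langle\mathcal F\rangle$ by at most $\epsilon$.

After the replacements, the Lemma applies with $S=\operatorname{diag}(\varphi_1,\varphi_2)K$, up to constant phases. Let $\tau_m$ be the true mean transmission after $m$ pairs have been added, and let $\tilde\tau$ be the modified mean for the next pair. By (17),

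$$\frac1{\tilde\tau}\ge\frac{1-q}{1-r}+\frac{q}{\max(\tau_m,1-r)} .$$

A harmonic mean does not exceed the corresponding arithmetic mean, so

$$\tau_{m+1}\le(1-q)(1-r)+q\max(\tau_m,1-r)+\epsilon .$$

The excess $e_m=\max(\tau_m-(1-r),0)$ thus obeys $e_{m+1}\le qe_m+\epsilon$, with $e_0\le r$. Iteration gives (18). ∎

For copies of a fixed barrier, $\langle|r_j-r_j(k_0)|\rangle=O(\eta\ln(1/\eta))$. The choice $\eta=(\ln\Delta)/\Delta$ makes $\epsilon=O(\Delta^{-1}\ln^2\Delta)$, independently of $N$ and of the arrangement.

### The largest current

The Landauer current has the form $\int_0^\infty g(k)\mathcal T(k)\,dk$, with an integrable weight $g\ge0$ fixed by the reservoirs. Take $N$ copies of one barrier with reflection amplitude $r(k)$. Let $I(N,\Delta)$ be the supremum of this integral over all placements whose gaps are at least $\Delta$.

**Theorem 4.** *Put*

$$I_*=\int_0^\infty g(k)\big(1-|r(k)|\big)\,dk .$$

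*Then $I(N,\Delta)\ge I_*$ for all $N$ and $\Delta$, and $I(N,\Delta)\to I_*$ as $N,\Delta\to\infty$ in any manner.*

*Proof.* For the lower bound, take an ideal lattice with gap $\ell$ and let $\ell\to\infty$ at fixed $N$. The phase of Section 3 is $\phi=k\ell+\chi(k)$, with $\chi$ independent of $\ell$. The transmission is continuous in $(\phi,\theta)$ and periodic in $\phi$. By the Riemann–Lebesgue lemma and (14), the current tends to

$$\int_0^\infty g\,\big(1-|r|\tanh N\theta\big)\,dk\ \ge\ I_* .$$

For the upper bound, take $\eta=\Delta^{-1/2}$. Extend $g$ by zero to $k<0$, and let $g_\eta$ be its convolution with the Lorentzian in (B). Since $0\le\mathcal T\le1$,

$$\int g\,\mathcal T\,dk\le\int g(k_0)\,\langle\mathcal T\rangle\,dk_0+\|g-g_\eta\|_{L^1}.$$

The last term tends to zero. At each $k_0$ with $r(k_0)\neq0$, Theorem 3 with $n=\lfloor N/2\rfloor$ gives $\langle\mathcal T\rangle\le1-|r(k_0)|+o(1)$, uniformly over placements. Where $r(k_0)=0$ this bound is trivial. Dominated convergence completes the proof. ∎

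## Conclusion

Averaging turns the scattering problem for an arbitrary layered structure into the scalar difference inequality (4), whose solution is the two-sided estimate (13). For a long chain of identical barriers, the largest mean transmission is $1-|r|$. It is governed by the reflection amplitude of one barrier rather than by its reflection probability. For widely separated barriers the same function gives the largest Landauer current, and the ideal lattice attains it in the limit.

Two limitations remain. The bounds concern averages, and Theorem 3 is useful only when the window is wide compared with $1/\Delta$. Some such condition is necessary, because identical barriers can transmit perfectly at resonances. Also, the two sides of (16) coincide for $N=2$ but differ by an exponentially small amount for larger $N$. We have not proved that the ideal lattice is the exact maximizer at every finite $N$.
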